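\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\medskip\noindent\ignorespaces}

\begin{document}

\title{A short proof of local well-posedness for fractional porous medium flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi and Jeong on existence, uniqueness and continuation of smooth solutions to the fractional porous medium flow. An algebraic identity replaces the commutator expansion. The argument also saves one derivative in the inviscid case, and gives a single blow-up criterion with or without viscosity.
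\end{abstract}

\section{Introduction}

\subsection{Main result}

This note concerns the initial value problem for
\begin{equation}\label{eq:main}
\rd_t\rho+\nb\cdot(\rho u)=\nu\Delta\rho,\qquad u=c_K\Lambda^{\alpha-d}\nb\rho
\end{equation}
on $\Omega=\R^d$ or $\mathbb T^d$, $d\ge1$, where $\Lambda=(-\Delta)^{1/2}$, $\nu\ge0$, $c_K\in\R$ and $-2\le\alpha-d\le0$. All functions are real-valued. We write
\[
b=\frac{d-\alpha}{2}\in[0,1],\qquad X=L^1\cap H^s(\Omega),\qquad A(f)=\nrm{|\xi|^{2-2b}\wh f\,}_{L^1_\xi}.
\]
The following statement contains \cite[Theorem 1.1]{CJ}.

\begin{theorem}\label{thm}
Let $s>\frac d2+2$ and $\rho_0\in X$, and suppose that one of the following holds.
\begin{enumerate}
\item (Inviscid, repulsive) $\nu=0$, $c_K<0$ and $\rho_0\ge0$.
\item (Viscous) $\nu>0$, $c_K\in\R$, and, if $b=0$, $\sup(c_K\rho_0)<\nu$.
\end{enumerate}
Then for some $T>0$, \eqref{eq:main} has a solution $\rho\in C([0,T);X)$ with $\rho(0)=\rho_0$. It is unique in $L^\infty_{\rm loc}([0,T);X)$, and non-negative if $\rho_0$ is. Such a solution, with $T<\infty$, extends past $T$ if and only if
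\begin{equation}\label{eq:crit}
\int_0^TA(\rho(t))\,dt<\infty .
\end{equation}
In Case 1 with $s>\frac d2+3$, and in Case 2, this is equivalent to
\begin{equation}\label{eq:critCJ}
\int_0^T\nrm{|\xi|^2(1+|\xi|)\wh\rho\,}_{L^1_\xi}\,dt<\infty
\qquad\text{and}\qquad
\int_0^T\nrm{|\xi|(1+|\xi|)\wh\rho\,}_{L^1_\xi}^2\,dt<\infty,
\end{equation}
respectively. Finally, if $\rho_0\in H^m$ for every $m$, then $\rho\in C^\infty([0,T)\times\Omega)$.
\end{theorem}

\subsection{Previous works}

For $\nu=0$, $c_K<0$ and $0<b<1$, weak solutions of \eqref{eq:main} were constructed by Caffarelli and V\'azquez \cite{CV}; for their regularity see \cite{CSV}. Zhou and Xiao \cite{ZX} treated strong solutions on $\R^d$, $d\ge2$, when $\frac12\le b<1$, using the Kato--Ponce and C\'ordoba--C\'ordoba inequalities. In that range they need only $s>\frac d2+1$. The restriction $b\ge\frac12$ means that $u$ is at least as regular as $\rho$.

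The whole range $0\le b\le1$ is due to Choi and Jeong \cite{CJ}, and we know of no other proof that covers it. They expand $|\xi|^s$ to second order and split the symbol of the energy estimate into three main pieces and a remainder. Each main piece is then decomposed further to find an antisymmetric part. We keep two of their ideas: to work with trilinear forms on the Fourier side, and to set aside the signed term $\int\rho|\nb\Lambda^{s-b}\rho|^2$. The new point is the factorization \eqref{eq:identity} of what is left, which makes the expansion and the splitting unnecessary.

Our other tools have known sources. Symmetrization in all three frequencies, and sums like $S[m]$ below, are familiar from the $I$-method \cite{CKSTT}. Obtaining strong convergence from slowly varying weights is the idea of frequency envelopes \cite{KT,Tao}. Comparing two solutions in $\dot H^{-b}$ is the modulated energy method of Duerinckx \cite{Du} and Serfaty \cite{Se}. The bound \eqref{eq:transport} is a weak form of the commutator estimate behind that method, which is reviewed in \cite{HRS}; a uniqueness theorem in a rougher class appears in \cite{JQWZ}. No result of these papers is used in the proof.

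\subsection{Remarks}

\noindent\textit{The velocity.} The symbol $i\xi|\xi|^{-2b}$ is taken to be zero at $\xi=0$. It is locally integrable except when $\Omega=\R$ and $b=1$. In that case it is a principal value, so that $u=-\frac{c_K}2\,\mathrm{sgn}*\rho$.

\medskip
\noindent\textit{The viscous case with $b=0$.} Here \eqref{eq:main} reads $\rd_t\rho=\nb\cdot((\nu-c_K\rho)\nb\rho)$, and our hypothesis says that it is forward parabolic at $t=0$. For $c_K>0$ it holds if $\nrm{\rho_0}_{L^\infty}<\nu/c_K$, so the absolute constant in the smallness condition of \cite{CJ} can be taken to be $1$. For $c_K\le0$ it is automatic for non-negative densities, for which the equation is posed in \cite{CJ}.

\medskip
\noindent\textit{Conventions.} We take $\mathbb T^d=(\R/2\pi\mathbb Z)^d$ and $\brk r=(1+r^2)^{1/2}$. The measure $d\xi$ is $(2\pi)^{-d}$ times Lebesgue or counting measure. We integrate over $\Gamma=\{\xi_1+\xi_2+\xi_3=0\}$ with respect to $d\xi_1d\xi_2$. This measure is invariant under permutations, and
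\[
\int_\Omega f_1f_2f_3\,dx=\int_\Gamma\wh f_1(\xi_1)\wh f_2(\xi_2)\wh f_3(\xi_3).
\]
On $\Gamma$ we put $r_j=|\xi_j|$ and, for a function $m$ of one variable, $m_j=m(r_j)$. Constants may depend on $d,s,b,\nu,c_K$; any other dependence is shown by a subscript. Since $s>\frac d2+2$, we have $A(f)+\nrm f_{C^2_b}\le C\nrm f_{H^s}$.

\section{Ideas and Proofs}

Subsection \ref{sub:formal} explains the identity for homogeneous norms. The proof is in Subsection \ref{sub:proof} and does not depend on this discussion.

\subsection{Formal discussion}\label{sub:formal}

The nonlinear term in the $\dot H^s$ estimate is $c_K\int\rho\,\nb\Lambda^{2s}\rho\cdot\nb\Lambda^{-2b}\rho$. We compare it with $c_K\int\rho|\nb\Lambda^{s-b}\rho|^2$, which is non-positive in Case 1 and is absorbed by the viscosity in Case 2. Up to a constant, the difference is a trilinear form in $\rho$ with symmetrized symbol
\[
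\sum_{i\ne j}\big(r_i^{2s}r_j^{-2b}-r_i^{s-b}r_j^{s-b}\big)\,\xi_i\cdot\xi_j .
\]
The summand vanishes for $i=j$, so the diagonal may be added. The double sum then factors:
\[
S_{2s}\cdot S_{-2b}-|S_{s-b}|^2,\qquad\text{where}\quad S_\gamma=r_1^\gamma\xi_1+r_2^\gamma\xi_2+r_3^\gamma\xi_3 .
\]
Order the frequencies so that $r_1\ge r_2\ge r_3$. Each $S_\gamma$ vanishes at $\xi_3=0$, and the mean value theorem gives $|S_\gamma|\lesssim r_3\max(r_1^\gamma,r_3^\gamma)$. Both products are therefore $O(r_1^sr_2^sr_3^{2-2b})$, and the form is $O(A(\rho)\nrm\rho_{\dot H^s}^2)$. The two cancellations that are needed come one from each factor.

Nothing here requires the multipliers to be powers. The same estimate will thus apply to a regularized equation and to general weights, and this yields existence and continuity in time.

\subsection{Proof}\label{sub:proof}

For $0\le\e\le1$, let
\[
k_\e(r)=(\e^2+r^2)^{-b/2}e^{-\e r^2},\qquad U_\e f=c_K\nb k_\e(\Lambda)^2f .
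\]
We treat \eqref{eq:main} as the case $\e=0$ of
\begin{equation}\label{eq:reg}
\rd_t\rho+\nb\cdot(\rho\,U_\e\rho)=(\nu+\e)\Delta\rho,\qquad\rho(0)=\rho_0 .
\end{equation}
Note that $k_\e\le r^{-b}$ and $r|k_\e'|\le(1+2\e r^2)k_\e\le2r^{-b}$. For $f\in X$ we have
\begin{equation}\label{eq:vel}
\nrm{U_\e f}_{C^1_b}\le C\nrm f_X,\qquad\text{and}\qquad U_\e f\to U_0f\ \text{ pointwise as }\e\to0 .
\end{equation}
This follows from $|\wh f|\le\nrm f_{L^1}$ and dominated convergence on the Fourier side. In the exceptional case $\Omega=\R$, $b=1$, use instead $U_\e f=-\frac{c_K}2(e^{-\e|x|}\mathrm{sgn}\,x)*e^{2\e\Delta}f$. By \eqref{eq:vel}, a distributional solution $\rho\in C([0,T];X)$ of \eqref{eq:reg} is classical, with $\rd_t\rho\in C([0,T];L^2\cap C_b)$.

\step{A priori estimate}
A \emph{weight of order $\sigma$} is a locally Lipschitz function $w>0$ on $[0,\infty)$ with $0\le rw'\le\sigma w$ almost everywhere. It satisfies $w(2r)\le2^\sigma w(r)$. We write $\nrm f_w=\nrm{w(\Lambda)f}_{L^2}$; the weight $\brk r^s$ gives the $H^s$ norm.

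\begin{lemma}\label{lem:key}
Let $w$ be a bounded weight of order $\sigma$, let $0<\e\le1$, and put $W=w(\Lambda)$, $K=k_\e(\Lambda)$. Then, for $f\in X$,
\[
\left|\int_\Omega f\,\nb W^2f\cdot\nb K^2f\,dx-\int_\Omega f\,|\nb WKf|^2\,dx\right|\le C_\sigma A(f)\nrm f_w^2 .
\]
\end{lemma}

\begin{proof}
Write $k=k_\e$ and $S[m]=m_1\xi_1+m_2\xi_2+m_3\xi_3$. Averaging over the six permutations of the frequencies, we find that the difference of the two integrals is $-\frac16\int_\Gamma G\,\wh f(\xi_1)\wh f(\xi_2)\wh f(\xi_3)$, where
\begin{equation}\label{eq:identity}
G=\sum_{i\ne j}\big(w_i^2k_j^2-w_ik_iw_jk_j\big)\,\xi_i\cdot\xi_j=S[w^2]\cdot S[k^2]-\big|S[wk]\big|^2 .
\end{equation}
The second equality holds because the summand is zero for $i=j$. The integrals converge absolutely, since $w$ and $k$ are bounded.

By symmetry, let $r_1\ge r_2\ge r_3$, so that $r_1-r_2\le r_3$ and $r_1\le2r_2$. If $r_3=0$ then $G=0$. Otherwise, eliminating $\xi_1$ gives $S[m]=(m_2-m_1)\xi_2+(m_3-m_1)\xi_3$. Hence, for $m\ge0$,
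\[
|S[m]|\le\int_{r_2}^{r_1}r|m'(r)|\,dr+r_3|m_3-m_1|\le r_3\Big(\sup_{[r_3,r_1]}r|m'|+\sup_{[r_3,r_1]}m\Big).
\]
On $[r_3,r_1]$ we have $w+r|w'|\le(1+\sigma)w_1$ and $k+r|k'|\le3r_3^{-b}$. The product rule then gives
\[
|S[w^2]|\le C_\sigma r_3w_1^2,\qquad|S[k^2]|\le Cr_3^{1-2b},\qquad|S[wk]|\le C_\sigma r_3^{1-b}w_1 .
\]
As $w_1\le2^\sigma w_2$, we conclude that $|G|\le C_\sigma w_1w_2r_3^{2-2b}$. Now apply Cauchy--Schwarz in $\xi_1$ for fixed $\xi_3$, and integrate in $\xi_3$.
\end{proof}

The two cases of the theorem will enter through the quantity
\[
\lambda(M)=\sup_{r>0}\big(Mr^{2-2b}-\nu r^2\big),\qquad M\ge0 .
\]
It is finite if $M=0$, if $\nu>0$ and $b>0$, or if $b=0$ and $M\le\nu$.

\begin{lemma}\label{lem:energy}
Let $0\le\e\le1$, and let $\rho\in C([0,T];X)$ solve \eqref{eq:reg}. Suppose that $c_K\rho\le M$, where $M\ge0$ and $\lambda(M)<\infty$. Then, for every weight $w$ of order $\sigma$,
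\[
\nrm{\rho(t)}_w\le\nrm{\rho_0}_w\exp\Big(\lambda(M)t+C_\sigma\int_0^tA(\rho)\,d\tau\Big).
\]
\end{lemma}

\begin{proof}
The truncations $\min(w,L)$ are weights of order $\sigma$, so by monotone convergence we may assume that $w$ is bounded. For $\e>0$, Lemma \ref{lem:key} and $k_\e\le r^{-b}$ give, for any $f\in X$ with $c_Kf\le M$,
\[
\int_\Omega f\,U_\e f\cdot\nb W^2f\,dx\le M\nrm{\Lambda^{1-b}Wf}_{L^2}^2+C_\sigma A(f)\nrm f_w^2 .
\]
By \eqref{eq:vel} and dominated convergence, this holds for $\e=0$ as well. Therefore
\[
\frac12\frac d{dt}\nrm\rho_w^2=\int_\Omega\rho\,U_\e\rho\cdot\nb W^2\rho\,dx-(\nu+\e)\nrm{\nb W\rho}_{L^2}^2\le\big(\lambda(M)+C_\sigma A(\rho)\big)\nrm\rho_w^2,
\]
and Gronwall's inequality applies.
\end{proof}

We also need the classical maximum principle and $L^1$ estimate for a linear equation. Their proofs are recalled at the end.

\begin{lemma}\label{lem:lin}
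Let $\mu\ge0$ and $v\in C([0,T];C^1_b)$. Let $f\in C([0,T];C^2_b)\cap C^1([0,T];C_b)$ solve $\rd_tf+\nb\cdot(fv)=\mu\Delta f$ with $f(0)=f_0$.
\begin{enumerate}
\item[(a)] $\sup f(t)_+\le\sup(f_0)_+\,\exp\int_0^t\nrm{\nb\cdot v}_{L^\infty}\,d\tau$.
\item[(b)] If $f\in C([0,T];L^1)$, then $\nrm{f(t)}_{L^1}\le\nrm{f_0}_{L^1}$. If moreover $\Omega=\R^d$ and $L\ge1$, then
\[
\int_{|x|>2L}|f(t)|\,dx\le\int_{|x|>L}|f_0|\,dx+\frac{Ct}L\big(\mu+\nrm v_{L^\infty_{t,x}}\big)\nrm{f_0}_{L^1}.
\]
\end{enumerate}
\end{lemma}

In particular, solutions of \eqref{eq:reg} in $C([0,T];X)$ satisfy $\nrm{\rho(t)}_{L^1}\le\nrm{\rho_0}_{L^1}$, and they are non-negative if $\rho_0$ is (apply (a) to $-\rho$).

\begin{proof}[Proof of Theorem \ref{thm}]
We prove the assertions in turn.

\step{Existence}
For $\e>0$, $U_\e$ is convolution with a function whose derivatives of all orders are bounded, so $\nrm{f\,U_\e g}_X\le C_\e\nrm f_X\nrm g_X$. Also $\nrm{\nb e^{t\Delta}f}_X\le Ct^{-1/2}\nrm f_X$. The contraction principle, applied to Duhamel's formula, gives a solution $\rho^\e$ of \eqref{eq:reg} that is continuous with values in $X$. It persists as long as its $H^s$ norm stays bounded, since its $L^1$ norm does not grow.

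Fix $R>\nrm{\rho_0}_X$, and suppose that $\nrm{\rho^\e}_{H^s}\le2R$ on $[0,t]$. On this interval, \eqref{eq:reg} and \eqref{eq:vel} give
\begin{equation}\label{eq:lip}
|\rho^\e|+|\nb\rho^\e|+|\rd_t\rho^\e|+|U_\e\rho^\e|\le C_R .
\end{equation}
Lemma \ref{lem:energy} therefore applies with $M=0$ in Case 1, and with $M=|c_K|C_R$ in Case 2 if $b>0$. In Case 2 with $b=0$ it applies with $M=\nu$, provided that $|c_K|C_Rt\le\nu-\sup(c_K\rho_0)$. It gives $\nrm{\rho^\e(t)}_{H^s}\le Re^{C_R't}$. By a continuity argument, all $\rho^\e$ exist and obey these bounds on a common interval $[0,T_0]$. The time $T_0>0$ depends only on $R$ and, in the last case, on a positive lower bound for $\nu-\sup(c_K\rho_0)$.

By \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, $\rho^\e$ converges locally uniformly on $[0,T_0]\times\Omega$ along a sequence $\e\to0$. By Lemma \ref{lem:lin}(b), the sequence converges in $C([0,T_0];L^1)$. Being uniformly bounded, it also converges in $C([0,T_0];L^2)$. To reach $H^s$, consider the weights $w_N=\brk r^s\min(1,\brk r/N)$, all of order $s+1$. Lemma \ref{lem:energy} and dominated convergence give
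\[
\sup_{\e,\,t\le T_0}\nrm{\rho^\e(t)}_{w_N}\le C_R\nrm{\rho_0}_{w_N}\longrightarrow0\qquad(N\to\infty).
\]
Since $\nrm f_{H^s}\le N^s\nrm f_{L^2}+\nrm f_{w_N}$, the sequence is Cauchy in $C([0,T_0];X)$. Let $\rho$ be its limit. By \eqref{eq:vel}, $U_\e\rho^\e=U_\e(\rho^\e-\rho)+U_\e\rho$ converges to $U_0\rho$ boundedly and pointwise. Hence $\rho$ solves \eqref{eq:main}.

\step{An upper bound for $c_K\rho$}
Let $\rho\in C([0,T);X)$ be any solution of \eqref{eq:main} with data $\rho_0$. For $t<T$, we claim that $c_K\rho\le M$ on $[0,t]\times\Omega$, where
\begin{equation}\label{eq:M}
M=\begin{cases}
0&\text{in Case 1},\\
|c_K|\nrm{\rho_0}_{L^\infty}\exp\big(|c_K|\int_0^tA(\rho)\,d\tau\big)&\text{in Case 2, }b>0,\\
\sup(c_K\rho_0)_+&\text{in Case 2, }b=0.
\end{cases}
\end{equation}
The first two lines follow from Lemma \ref{lem:lin}(a) for $\pm\rho$, because $\nrm{\nb\cdot u}_{L^\infty}\le|c_K|A(\rho)$. In the third, $M<\nu$, and $\theta=c_K\rho-M$ satisfies $u=\nb\theta$. Thus
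\[
\rd_t\theta+\nb\cdot(\theta u)=(\nu-M)\Delta\theta,\qquad\theta(0)\le0,
\]
and Lemma \ref{lem:lin}(a) gives $\theta\le0$. In all three cases $\lambda(M)<\infty$.

\step{Uniqueness}
Let $\tilde\rho\in L^\infty_{\rm loc}([0,T);X)$ be a second solution with the same data, and work on a compact time interval starting at $0$. The difference $g=\rho-\tilde\rho$ satisfies
\[
g(t)=\int_0^t\nb\cdot F\,d\tau,\qquad F=\nu\nb g-\rho\,U_0g-g\,U_0\tilde\rho\in L^\infty_tH^1 .
\]
As $0\le b\le1$, the function $h=\Lambda^{-b}g$ is Lipschitz in time with values in $L^2$, and $h(0)=0$. Moreover $\nb h$ and $V=\nb\Lambda^{-b}h$ belong to $L^2$. Since $U_\e g\to c_KV$ in $L^2$, we have $U_0g=c_KV$. With $M$ as in \eqref{eq:M}, for almost every time,
\[
\frac12\frac d{dt}\nrm h_{L^2}^2=-\nu\nrm{\nb h}_{L^2}^2+c_K\int_\Omega\rho|V|^2\,dx+\int_\Omega g\,U_0\tilde\rho\cdot V\,dx
\le\lambda(M)\nrm h_{L^2}^2+\int_\Omega g\,U_0\tilde\rho\cdot V\,dx .
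\]
For the last integral, the weighted arithmetic--geometric mean inequality gives, on $\Gamma$,
\[
(r_1r_2)^{2b}\big|r_1^{-2b}\xi_1+r_2^{-2b}\xi_2\big|^2=r_1^{2-2b}r_2^{2b}+r_1^{2b}r_2^{2-2b}+2\xi_1\cdot\xi_2\le r_1^2+r_2^2+2\xi_1\cdot\xi_2=r_3^2 .
\]
Symmetrizing in $\xi_1$ and $\xi_2$, we obtain for $\e>0$
\begin{equation}\label{eq:transport}
\left|\int_\Omega g\,U_\e\tilde\rho\cdot V\,dx\right|
=\frac12\left|\int_\Gamma\wh{U_\e\tilde\rho}(\xi_3)\cdot\big(r_1^{-2b}\xi_1+r_2^{-2b}\xi_2\big)\,\wh g(\xi_1)\wh g(\xi_2)\right|
\le\frac{|c_K|}2A(\tilde\rho)\nrm h_{L^2}^2 .
\end{equation}
By \eqref{eq:vel} the bound persists at $\e=0$. Gronwall's inequality now gives $h=0$, so $\rho=\tilde\rho$.

\step{Blow-up criteria}
Assume \eqref{eq:crit}. Then a single $M$ in \eqref{eq:M} serves for all $t<T$, and by Lemma \ref{lem:energy}, $\rho$ is bounded in $X$ on $[0,T)$. In Case 1, $\rho$ stays non-negative; in Case 2 with $b=0$, $\nu-c_K\rho\ge\nu-M>0$. So the existence time $T_0$ for the data $\rho(t)$ can be chosen independently of $t<T$. Restarting at some $t>T-T_0$ and using uniqueness, we extend $\rho$ past $T$.

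Conversely, if $\rho$ extends past $T$, it is bounded in $H^s$ on $[0,T]$. By Cauchy--Schwarz this gives \eqref{eq:crit}, the second condition in \eqref{eq:critCJ}, and, when $s>\frac d2+3$, the first. Finally, either condition in \eqref{eq:critCJ} implies \eqref{eq:crit}, because
\[
A(\rho)\le C\nrm{\rho_0}_{L^1}+\nrm{|\xi|^2\wh\rho\,}_{L^1_\xi}.
\]

\step{Smoothness}
Let $\rho_0\in H^\infty=\bigcap_mH^m$. By \eqref{eq:M} and Lemma \ref{lem:energy} with $w=\brk r^m$, $\rho$ is bounded in every $H^m$, locally in time. Interpolation gives $\rho\in C([0,T);H^\infty)$. Consequently $u$ is continuous in time with values in every $C^m_b$, and $J=\nu\nb\rho-\rho u\in C([0,T);H^\infty)$. Now
\[
\rho(t)-\rho_0=\int_0^t\nb\cdot J\,d\tau,\qquad u(t)-u(0)=c_K\int_0^t\nb\Lambda^{-2b}\nb\cdot J\,d\tau,
\]
and the symbol of $\nb\Lambda^{-2b}\nb\cdot{}$ is bounded by $\brk{|\xi|}^2$. So if $J\in C^n([0,T);H^\infty)$, then $\rho$ and $u-u(0)$, and with them $J$, belong to $C^{n+1}([0,T);H^\infty)$. By induction, $\rho\in C^\infty([0,T)\times\Omega)$.
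\end{proof}

It remains to prove the linear lemma.

\begin{proof}[Proof of Lemma \ref{lem:lin}]
(a) Regard periodic functions as functions on $\R^d$. Put $P=\rd_t+v\cdot\nb-\mu\Delta$ and $z=f\exp(-\int_0^t\nrm{\nb\cdot v}_{L^\infty}d\tau)$. Then $Pz\le0$ wherever $z>0$. The function $q=\brk{|x|}+Bt$ satisfies $Pq>0$ if $B>\nrm v_{L^\infty_{t,x}}+\mu d$. For $\delta>0$, the function $z-\delta q$ attains its maximum on $[0,T]\times\R^d$. At a positive maximum with $t>0$ we would have both $P(z-\delta q)\ge0$ and $P(z-\delta q)<0$. Hence $z-\delta q\le\sup(f_0)_+$, and we let $\delta\to0$.

(b) The convex function $\beta(y)=(y^2+\delta^2)^{1/2}$ satisfies $0\le\beta-y\beta'\le\delta$. Therefore
\[
\rd_t\beta(f)+\nb\cdot(\beta(f)v)-\mu\Delta\beta(f)\le\delta\,|\nb\cdot v| .
\]
Testing with $0\le\phi\in C^2_c$ and letting $\delta\to0$, we get
\[
\int_\Omega\phi|f(t)|\,dx\le\int_\Omega\phi|f_0|\,dx+\int_0^t\!\!\int_\Omega|f|\,(v\cdot\nb\phi+\mu\Delta\phi)\,dx\,d\tau .
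\]
Since $f\in C([0,T];L^1)$, a cutoff extends this to all $0\le\phi\in C^2_b$. Take first $\phi=1$. Then take $\phi=\psi(x/L)$, where $0\le\psi\le1$ is smooth, vanishes for $|x|\le1$, and equals $1$ for $|x|\ge2$.
\end{proof}

\end{document}
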